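\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{Injectivity sets and stability for generalized cone Radon transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
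We study the Radon transform over the surfaces of revolution
$x_n=p_n+Eq(|x'-p'|)$ when the vertex $p$ runs over an arbitrary
hypersurface. These data are not overdetermined, and in general they
violate the Bolker assumption. Our main theorem is a counterpart for
cones of the Agranovsky--Quinto theorem on circles. In $\rr^3$, a
connected $C^1$ surface of vertices below the object, however small, is
an injectivity set for the vertical cone transform if and only if it
does not lie in a vertical plane. For every $n\geq3$, a hypersurface is
an injectivity set exactly when its horizontal projection is one for
spherical means. This fails in the plane, where rectangular hyperbolas
are exceptional. For general curves $q$ we prove uniqueness from every
entire smooth graph and, if $q$ is analytic, from every non-vertical
patch outside the shadow of the object. For cones we also prove
Lipschitz stability, with the same loss of $\frac{n-1}{2}$ derivatives
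as for a flat detector, on every $C^2$ graph that is flat at infinity.
We give applications to Compton and Bragg scattering tomography.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following question. On which surfaces can one
place the vertices of a family of vertical cones, so that the integrals
over the cones determine a function of compact support? We consider the
generalized cones
\[x_n=p_n+Eq(|x'-p'|),\qquad E\in\rr,\quad p=(p',p_n)\in S,\]
where $q$ is an increasing function with $q(0)=0$, and $S\subset\rr^n$
is the detector. The curve $q(r)=r$ gives the cones of Compton camera
imaging, a form of Compton Scattering Tomography (CST). The curve
$q(r)=r/\sqrt{1+r^2}$ arises in Bragg Scattering Tomography (BST). If
$S$ is a hypersurface, the data and the unknown both depend on $n$
variables.

Webber and Quinto \cite{WQ} analyzed this transform for
$S=\{p_n=0\}$. They showed that the Bolker assumption is equivalent to
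$(q'/q)'\neq0$, and they proposed general vertex hypersurfaces as the
next problem. On a curved detector the Bolker assumption fails even for
straight cones (Remark \ref{rem:bolker}). Singularities at two mirror
points can then cancel in the data, which blocks the usual microlocal
route to uniqueness and stability. We prove both by other means.

Our main theorem (Theorem \ref{thm:main}) describes, up to codimension
two, the set of vertices at which all cone integrals of a nonzero
function vanish. For cones in $\rr^3$, with vertices below the object,
this set lies in a Coxeter system of vertical planes together with
countably many curves. Thus \emph{every} connected piece of surface is
an injectivity set, unless it is part of a vertical plane. No condition
on its size, convexity or analyticity is needed. The same holds for
$q(r)=r^\alpha$, and for all analytic $q$ if the vertices are not
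directly above or below the object. For $C^\infty$ curves we prove
uniqueness on entire graphs (Theorem \ref{thm:smooth}). For cones we
show further that mirror points cost no derivatives: the sharp Sobolev
estimate for a flat detector survives every compactly supported $C^2$
change of its height, however steep (Theorem \ref{thm:stab}). Two
counterexamples with smooth functions mark the limits of the
classification. It is false in the plane, and it is false when the
parallel axes are replaced by axes through a point.

We now describe the closest literature. For a flat detector, vertical
cone transforms are inverted in \cite{CB,NTG,Halt,Moon}, and
\cite{Moon} also treats stability and local data. In \cite{WM} the
authors prove injectivity for general $q$ on a flat detector, using the
Fourier transform and Volterra equations. In \cite{WHQ} the centers of
the surfaces of revolution lie on a vertical generalized cylinder, and
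in \cite{SH} the vertices lie on a sphere and the axes are radial. These
proofs use a continuous symmetry of the detector. General vertex sets
are allowed in \cite{KT,Zhang}, but there the axis varies as well, and
the data are overdetermined. The failure of the Bolker assumption for
the related transforms over quadrics is analyzed in \cite{AFKNQ}. We
know of no earlier uniqueness or stability theorem for fixed-axis cones
on a general hypersurface.

The model for our main theorem is the work of Agranovsky and Quinto
\cite{AQ}, who found all injectivity sets for circular means in the
plane. We use their theorem. We also borrow from that paper the idea,
which goes back to Lin and Pinkus, of encoding the data in polynomials,
the first of which is harmonic. Two further classical ingredients are the
lemma of Brelot and Choquet on divisors of harmonic polynomials
\cite{BC} and the antilocality of singular convolution kernels
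\cite{Riesz,Liess}. What replaces symmetry here is that one moment of
the data in $E$ does not depend on the height of the vertex. The
stability proof converts the data into the trace on $S$ of a family of
waves with varying speed. It then uses energy identities in the
tradition of Rellich, Morawetz and Mukhometov \cite{Muk}.

The paper is arranged as follows. Section \ref{sect:defns} contains
definitions and auxiliary results. In section \ref{sect:main} we state
and prove the uniqueness theorems, followed by the stability estimate in
section \ref{sect:stab}. Section \ref{sect:ex} gives applications and
the two counterexamples. The antilocality lemma is proved in appendix
\ref{app}.

\section{Definitions and preliminary results}\label{sect:defns}

Let $n\geq2$ and $d=n-1$. We write $x=(x',x_n)\in\rr^d\times\rr$ and
$\pi(x)=x'$. Primes on $\nabla$, $\dv$ and $\Delta$ refer to the first
$d$ variables. Put
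\[X=\{x_n>0\},\qquad X_-=\{x_n\leq0\}.\]
For a point $x$ and a vertex $p$ we always write $r=|x'-p'|$ and
$z=x_n-p_n$. The unknown $f$ is real-valued. Functions of $r$ are
identified with radial functions on $\rr^d$.

Throughout, the curve $q$ and the weight $w$ satisfy
\begin{equation}\label{hyp}
\begin{gathered}
q(r)=r^\alpha Q(r),\qquad w(r)=r^{-k}V(r)\,q(r),\qquad \alpha,k>0,\\
Q,V\in C^\infty([0,\infty))\text{ are positive, and $q$ is strictly
increasing.}
\end{gathered}
\end{equation}
We call $(q,w)$ \emph{analytic} if $Q$ and $V$ are real analytic on a
neighborhood of $[0,\infty)$, and \emph{monomial} if $Q=V=1$. The
\emph{generalized cone Radon transform} of $f\in L^2_c(\rr^n)$ is
\begin{equation}\label{def:R}
Rf(E,p)=\int_{\rr^d}f\big(x',p_n+Eq(r)\big)\,w(r)\dd x',
\qquad E\in\rr,\quad p\notin\supp f.
\end{equation}
It is locally integrable in $E$, and the substitution $x_n=p_n+Eq(r)$
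gives
\begin{equation}\label{dual}
\int F(E)\,Rf(E,p)\dd E=\int f(x)\,F\Big(\frac{z}{q(r)}\Big)\,
r^{-k}V(r)\dd x
\end{equation}
whenever the right side converges absolutely.

\begin{remark}\label{rem:weight}
A nonzero factor depending only on $E$ does not affect uniqueness, so we
are dealing with separable weights, as in \cite{WM}. For $q(r)=r$, the
monomial weight with $k=1$ is surface measure, and $k=n-1$ accounts for
the spreading $|x-p|^{1-n}$ of photons. For curved $q$, the surface
measure $\sqrt{1+E^2q'(r)^2}\dd x'$ used in \cite{WQ} is not separable,
and our theorems do not cover it.
\end{remark}

\begin{definition}
The \emph{zero set} of $f$ is
\[Z(f)=\{p\notin\supp f: Rf(E,p)=0\text{ for almost every }E\}.\]
A set $S\subset X_-$ is an \emph{injectivity set} if $f\in L^2_c(X)$ and
$S\subset Z(f)$ imply $f=0$.
\end{definition}

Only $E>0$ matters when $p\in X_-$ and $f\in L^2_c(X)$. Some zeros have
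an obvious cause. Define the algebraic set
\[Z_0(f)=\Big\{p'\in\rr^d:\int f(x)\,x_n^i\,r^{2l}\dd x=0
\text{ for all integers }i,l\geq0\Big\}.\]
By the Weierstrass theorem, $p'\in Z_0(f)$ means that $f$ annihilates
every continuous function of $(r,x_n)$. In other words, $f$ has mean
zero on almost all horizontal spheres centered on the vertical line
through $p'$. By \eqref{dual}, every point of that line outside
$\supp f$ is in $Z(f)$.

\begin{definition}
The \emph{shadow} of $f$ is the convex hull of $\pi(\supp f)$, and
$O(f)$ is its complement in $\rr^d$. A subset of $\rr^n$ is \emph{thin}
if it lies in a countable union of real analytic submanifolds of
dimension $n-2$.
\end{definition}

A set $\Gamma\subset\rr^d$ is an \emph{injectivity set for spherical
means} if no nonzero function in $C_c(\rr^d)$ has mean zero on all
spheres centered on $\Gamma$. A \emph{Coxeter system} in $\rr^2$ is a
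union of $N\geq1$ lines through one point, with angle $\pi/N$ between
consecutive lines.

\begin{theorem}[\cite{AQ}]\label{thm:AQ}
A set $\Gamma\subset\rr^2$ fails to be an injectivity set for spherical
means if and only if it lies in the union of a Coxeter system and a
finite set.
\end{theorem}

The next lemma is an antilocality statement. For Riesz kernels it goes
back to \cite{Riesz}. We prove the form needed here in appendix
\ref{app}.

\begin{lemma}\label{lem:anti}
Let $K(r)=r^{-a}\Theta(r)$, where $a>\max(0,d-2)$ and $\Theta$ is real
analytic on a neighborhood of $[0,\infty)$, with $\Theta(0)>0$. Let
$m\in L^1_c(\rr^d)$. If $m*K$ vanishes on a nonempty open set outside
the convex hull of $\supp m$, then $m=0$.
\end{lemma}

We also need elimination with a parameter. Let $I\subset\rr$ be an open
interval, and let $\FF$ be the field of quotients of real analytic
functions of $t\in I$. We regard elements of the polynomial ring
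$\FF[p']$ as functions of $(p',t)$.

\begin{lemma}\label{lem:elim}
Let $d\geq2$, and let $A_1,\dots,A_m\in\FF[p']$ have no common factor of
positive degree. There is a closed discrete set $D\subset I$, containing
the poles of their coefficients, such that their common zeros in
$\rr^d\times(I\setminus D)$ form a thin set. For each fixed $t\notin D$,
the common zeros lie in a countable union of submanifolds of codimension
two in $\rr^d$.
\end{lemma}

\begin{proof}
Fix $l\leq d$. By Gauss's lemma the $A_i$ are coprime as polynomials in
$p_l$ over the field of rational functions of the other variables. Clear
denominators in B\'ezout's identity. This gives a nonzero
$T_l=\sum_iB_{li}A_i$, with $B_{li}\in\FF[p']$, that does not involve
$p_l$. Let $D$ consist of the poles of the coefficients of all $A_i$ and
$B_{li}$, and of those $t$ for which some $T_l(\cdot,t)$ is the zero
polynomial.

All $T_l$ vanish at a common zero $(p',t)$ with $t\notin D$. Hence some
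$p'$-derivative $\Phi_1$ of $T_1$ vanishes there and has
$\partial_{p_l}\Phi_1\neq0$ for some $l$. Likewise some $p'$-derivative
$\Phi_2$ of this $T_l$ vanishes there and has $\nabla'\Phi_2\neq0$.
Since $\partial_{p_l}\Phi_2=0$, the vectors $\nabla'\Phi_1$ and
$\nabla'\Phi_2$ are independent. There are finitely many such pairs
$(\Phi_1,\Phi_2)$, so the implicit function theorem gives both claims.
\end{proof}

\section{The Main Theorem}\label{sect:main}

Our main theorem says that, up to codimension two, the obvious zeros are
the only ones.

\begin{theorem}\label{thm:main}
Assume \eqref{hyp} with $k>n-3$. Let $f\in L^2_c(\rr^n)$ be nonzero, and
put $Z_1(f)=Z(f)\setminus(Z_0(f)\times\rr)$.
\begin{enumerate}[(a)]
\item If $(q,w)$ is analytic, then $Z_0(f)\neq\rr^d$, and
$Z_1(f)\cap(O(f)\times\rr)$ is thin.
\item If $(q,w)$ is monomial, $n\geq3$ and $\supp f\subset X$, then
$Z_1(f)\cap X_-$ is thin.
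\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Assume \eqref{hyp} with $k>n-3$.
\begin{enumerate}[(i)]
\item Let $(q,w)$ be analytic and $f\in L^2_c(\rr^n)$. If
$S\subset Z(f)$ and $\pi(S)\cap O(f)$ has positive outer measure in
$\rr^d$, then $f=0$.
\item Let $(q,w)$ be monomial and $n\geq3$. Every $S\subset X_-$ whose
projection has positive outer measure is an injectivity set. A $C^1$
hypersurface $S\subset X_-$ is an injectivity set if and only if
$\pi(S)$ is an injectivity set for spherical means in $\rr^{n-1}$.
\item Let $(q,w)$ be monomial and $n=3$. A $C^1$ surface $S\subset X_-$
fails to be an injectivity set if and only if $S\subset\Sigma\times\rr$
for a Coxeter system $\Sigma$. If $S$ is connected, this happens if and
only if $S$ lies in a vertical plane.
\item Let $(q,w)$ be monomial and $n\geq2$. A subset of $\{p_n=0\}$ is
an injectivity set if and only if no nonzero polynomial in $p'$ vanishes
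on it.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:bolker}
The condition $k>n-3$ is automatic for $n=2,3$, and the photon weight
$k=n-1$ satisfies it in every dimension. Part (i) applies, for example,
to any closed surface surrounding the convex hull of $\supp f$.

No Bolker assumption is made. To see that it fails, take $q(r)=r$ and
the detector $p_n=\gamma(p')$. The cones are the level sets of
$\phi=(x_n-\gamma(p'))/r$. The left projection of the canonical relation
is injective only if $x\mapsto(\phi,\nabla_{p'}\phi)$ is injective. At
the point of the cone $\phi=E$ with $x'=p'+r\omega$, we have
\[\nabla_{p'}\phi=\frac{E\omega-\nabla\gamma(p')}{r}.\]
If $0<E<|\nabla\gamma(p')|$, some rays from the origin meet the sphere
$\{E\omega-\nabla\gamma(p'):|\omega|=1\}$ twice. This produces pairs of
mirror points in $X$. So the Bolker assumption fails for every
nonconstant $\gamma$.
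\end{remark}

We prove part (a) of Theorem \ref{thm:main} first, since part (b)
depends on it.

\subsection{Proof of Theorem \ref{thm:main} for analytic curves}
\label{sect:proofa}

Define the vertical moments of $f$ and a sequence of radial kernels by
\begin{equation}\label{moments}
m_i(x')=\int f(x',x_n)\,x_n^i\dd x_n,\qquad
K_j(r)=r^{-k}V(r)\,q(r)^{-j}.
\end{equation}
Since $f\neq0$ has compact support, there is a least $J\geq0$ with
$m_J\neq0$.

Let $p'\in O(f)$. Then $r$ is bounded away from zero on $\supp f$, and
\eqref{dual} gives
\begin{equation}\label{Pj}
P_j(p):=\int E^jRf(E,p)\dd E
=\sum_{i=0}^j\binom ji(-p_n)^{j-i}\,(m_i*K_j)(p').
\end{equation}
These functions are real analytic on $O(f)\times\rr$, and they vanish on
$Z(f)$. For $j=J$ only one term remains:
\begin{equation}\label{key}
P_J(p)=(m_J*K_J)(p').
\end{equation}
So this moment does not depend on the height $p_n$. Lemma
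\ref{lem:anti} applies to $K_J$ with $a=k+\alpha J$, and shows that
$P_J$ does not vanish identically on any component of $O(f)$. Therefore
\begin{equation}\label{null}
\pi(Z(f))\cap O(f)\text{ has measure zero in }\rr^d.
\end{equation}
In particular $Z_0(f)\neq\rr^d$.

Suppose that $p'\in O(f)$ and that all the polynomials $P_j(p',\cdot)$
are zero. By \eqref{Pj},
\[\int m_i(x')K_i(r)\,q(r)^{-l}\dd x'=0\qquad\text{for all }i,l\geq0.\]
Here $r$ stays in a compact subinterval of $(0,\infty)$, on which $K_i$
is positive and $1/q$ is injective. By the Weierstrass theorem, $m_i$
annihilates all continuous functions of $r$. Hence $p'\in Z_0(f)$.

Now let $p\in Z_1(f)$ with $p'\in O(f)$. Some $P_j(p',\cdot)$ is then a
nonzero polynomial with a root at $p_n$. So for some $l\geq0$,
\[\partial_{p_n}^lP_j(p)=0\neq\partial_{p_n}^{l+1}P_j(p).\]
Since $P_J$ has a zero of finite order at $p'$, there is also a
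multi-index $\beta$ with
\[\partial^\beta_{p'} P_J(p)=0\neq\nabla'\partial^\beta_{p'} P_J(p).\]
By \eqref{key}, $\partial^\beta_{p'}P_J$ is independent of $p_n$. Thus
$\partial_{p_n}^lP_j$ and $\partial^\beta_{p'}P_J$ vanish at $p$ with
independent gradients. There are countably many triples $(j,l,\beta)$,
which proves (a). \qed

\subsection{Proof of Theorem \ref{thm:main} for monomial curves}

The idea is that every hypersurface in $Z(f)$ continues to the outside
of the shadow, where \eqref{null} forces it to be vertical.

Let $\delta>0$ be the minimum of $x_n$ on $\supp f$, and let
$I=(-\infty,\delta)$. For $p=(p',t)\in\rr^d\times I$, the function
$Rf(\cdot,p)$ is supported in a half-line $E\geq E_0>0$. By
\eqref{dual},
\begin{equation}\label{Nj}
N_j(p',t):=\int E^{-(k+2j)/\alpha}Rf(E,p)\dd E
=\int f(x)\,r^{2j}\,(x_n-t)^{-(k+2j)/\alpha}\dd x
\end{equation}
for $j\geq0$, with absolute convergence. These numbers are the moments
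of the finite measure $E^{-k/\alpha}Rf\dd E$ in the bounded variable
$E^{-2/\alpha}$. Hence
\begin{equation}\label{ZN}
(p',t)\in Z(f)\iff N_j(p',t)=0\text{ for all }j.
\end{equation}
Each $N_j$ is a polynomial in $p'$ whose coefficients are analytic on
$I$. Expanding $(x_n-t)^{-(k+2j)/\alpha}$ as $t\to-\infty$, we also see
that for fixed $p'$ and $j$,
\begin{equation}\label{vert}
N_j(p',\cdot)\equiv0\quad\Longrightarrow\quad
\int f(x)\,r^{2j}\psi(x_n)\dd x=0\ \text{ for all continuous }\psi.
\end{equation}
Indeed, every binomial coefficient in the expansion is nonzero. This
gives the claim for polynomials $\psi$, and the Weierstrass theorem
gives the rest.

\smallskip
\emph{Step 1: a harmonic polynomial.} By \eqref{null} and \eqref{ZN},
not all $N_j$ vanish identically. Let $N=N_j$ be the first that does
not. We claim that $\Delta'N=0$. If $j=0$, then $N$ is independent of
$p'$. If $j\geq1$, then
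\[\Delta'N_j=2j(2j+d-2)\int f(x)\,r^{2j-2}(x_n-t)^{-(k+2j)/\alpha}\dd x,\]
which is zero by \eqref{vert} applied to $N_{j-1}$.

\smallskip
\emph{Step 2: common factors do not depend on $t$.} Call a polynomial in
$\FF[p']$ \emph{monic} if its leading coefficient in the lexicographic
order is $1$. Let $P$ be a monic irreducible polynomial that divides
every $N_j$. We claim that $\partial_tP=0$.

Suppose not. The leading monomial of $\partial_tP$ is smaller than that
of $P$, so $P$ does not divide $\partial_tP$, and the two are coprime.
Let $D$ be given by Lemma \ref{lem:elim} for this pair. As $P$ is monic,
the division algorithm shows that the coefficients of each $N_j/P$ have
no poles outside $D$. By \eqref{ZN},
\begin{equation}\label{PZ}
\{(p',t):t\notin D,\ P(p',t)=0\}\subset Z(f).
\end{equation}

Choose $t_0\notin D$ with $N(\cdot,t_0)\neq0$. The nonconstant
polynomial $P(\cdot,t_0)$ divides the harmonic polynomial
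$N(\cdot,t_0)$. We now use the argument of \cite{BC}. The homogeneous
parts of top degree satisfy $N^*=P^*T$, where $N^*$ is harmonic,
$T\neq0$ and $\deg T<\deg N^*$. By orthogonality of spherical harmonics,
\[\int_{S^{d-1}}P^*T^2=\int_{S^{d-1}}N^*T=0.\]
So $P^*$ takes both signs, and hence $P(\cdot,t_0)$ takes both signs on
$O(f)$.

The set $O(f)$ is connected, because $d\geq2$. The zeros of
$P(\cdot,t_0)$ disconnect it. A closed set of $(d-1)$-dimensional
measure zero cannot do so. By Lemma \ref{lem:elim}, there is therefore a
point $p'\in O(f)$ with
\[P(p',t_0)=0,\qquad\partial_tP(p',t_0)\neq0.\]
Near $(p',t_0)$ the set $\{P=0\}$ is a graph over an open subset of
$O(f)$. Together with \eqref{PZ}, this contradicts \eqref{null}. The
claim follows.

\smallskip
\emph{Step 3: conclusion.} Let $G$ be the monic greatest common divisor
of all $N_j$ in $\FF[p']$. By Step 2, $G\in\rr[p']$, so the quotients
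$N_j/G$ have analytic coefficients on $I$. If $G(p')=0$, then
$N_j(p',\cdot)\equiv0$ for all $j$, and $p'\in Z_0(f)$ by \eqref{vert}.
Thus every point of $Z_1(f)\cap X_-$ is a common zero of the $N_j/G$.

Finitely many of these quotients already have no common factor. By Lemma
\ref{lem:elim}, their common zeros form a thin set outside countably
many horizontal hyperplanes. In each such hyperplane, $Z(f)$ is an
algebraic set by \eqref{ZN}. It is a proper subset by \eqref{null}, so
it is thin too. This proves (b). \qed

\subsection{Proof of Corollary \ref{cor:main}}

Part (i) is \eqref{null}.

For (ii), let $S\subset Z(f)\cap X_-$ with $0\neq f\in L^2_c(X)$. The
proper algebraic set $Z_0(f)$ has measure zero in $\rr^d$, and so does
the projection of a thin set. Hence $\pi(S)$ has measure zero.

If $S$ is a $C^1$ hypersurface, the complement of a thin set is dense in
it. Since $Z_0(f)$ is closed, $\pi(S)\subset Z_0(f)$. Convolving $m_J$
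with a suitable radial test function, we obtain a nonzero function in
$C_c(\rr^d)$ with mean zero on all spheres centered on $\pi(S)$.
Conversely, suppose that $g$ is such a function, and let
$0\neq\chi\in C_c((0,\infty))$. Then $f=g(x')\chi(x_n)$ has
$S\subset Z(f)$.

The first claim in (iii) follows from (ii) and Theorem \ref{thm:AQ}. The
finite set can be omitted, because finitely many vertical lines are
nowhere dense in $S$. If $S\subset\Sigma\times\rr$, the normal direction
of $S$ is continuous and takes finitely many values. For connected $S$
it is constant, so $S$ lies in one vertical plane.

For (iv), write $N_j[f](p')$ for \eqref{Nj} at $t=0$. Formulas
\eqref{Nj} and \eqref{ZN} hold for $n=2$ as well. If $f\neq0$, some
$N_j[f]$ is a nonzero polynomial by \eqref{null}, and it vanishes on
$Z(f)\cap\{p_n=0\}$. This gives one implication.

For the other, put $\mathcal Dg=\alpha\,\partial_{x_n}(x_ng)-kg$ for
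$g\in C_c^\infty(X)$. Integration by parts gives
$N_j[\mathcal Dg]=2jN_j[g]$. Since
$\Delta'_x\big((x_l-p_l)r^{2j}\big)=(2j+d)\,\partial_{x_l}r^{2j}$ for
$l\leq d$, we obtain
\[p_l\,N_j[\Delta'g]=N_j\big[x_l\Delta'g+(\mathcal D+d)\partial_{x_l}g\big]
\qquad\text{for all }j.\]
Let $\mathcal V_m=(\Delta')^mC_c^\infty(X)$. If $g\in\mathcal V_m$, the
function in brackets on the right is again in $\mathcal V_m$. Now let
$P$ be a nonzero polynomial of degree $m$, and take
$0\neq h\in\mathcal V_m$. By induction there is $f\in C_c^\infty(X)$
with $N_j[f]=P\,N_j[h]$ for all $j$. Some $N_j[h]$ is nonzero, so
$f\neq0$. By \eqref{ZN}, $Z(f)$ contains $\{P=0\}\times\{0\}$. \qed

\subsection{Smooth curves}

When the detector is an entire graph, we need neither analyticity nor
the bound $k>n-3$.

\begin{theorem}\label{thm:smooth}
Assume \eqref{hyp}, and assume that $w/q$ is nonincreasing (for example,
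$w=1$). Then the graph of every $\gamma\in C^\infty(\rr^d)$ with
$\gamma\leq0$ is an injectivity set.
\end{theorem}

\begin{proof}
Suppose that the graph lies in $Z(f)$ for a nonzero $f\in L^2_c(X)$. Let
$J$, $m_J$ and $K_J$ be as in section \ref{sect:proofa}. The moment
\eqref{key} may diverge in the shadow, so we reach it by analytic
continuation in the exponent.

Let $T_s=r^{-k}Vq^s=r^{\alpha s-k}VQ^s$ on $\rr^d$. Using polar
coordinates and Taylor's formula at $r=0$, we continue $T_s$ from large
$\re s$ to a meromorphic family of radial distributions on
$s\in\mathbb C$. Its poles are simple, and its residues are supported at
the origin. For $\psi\in C_c^\infty(\rr^d)$ and large $\re s$, apply
\eqref{dual} with $F(E)=E^{-s}$ on the graph, and integrate against
$\psi$. This gives
\[\int f(x)\,\Big\langle T_s,\ \psi(x'+\cdot)\,
\big(x_n-\gamma(x'+\cdot)\big)^{-s}\Big\rangle\dd x=0.\]
The test function here is entire in $s$, uniformly for $x\in\supp f$. So
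the identity holds between meromorphic functions on $\mathbb C$.

Let $T$ be the residue of $T_s$ at $s=-J$ if there is a pole, and the
value $T_{-J}$ otherwise. In both cases $T\neq0$. The identity holds
with $T$ in place of $T_s$ and with the factor $(x_n-\gamma)^J$. Expand
this power. Since $m_i=0$ for $i<J$, we get $m_J*T=0$. If $T$ is a
residue, this is impossible, because $\widehat{m_J}$ and $\widehat T$
are nonzero entire functions.

Otherwise $T$ equals $K_J$ away from the origin. This function is
positive and nonincreasing, so it has a limit $\ell$ at infinity, and
$T$ is tempered. The support of $\widehat T$ is rotation invariant and
lies in the zero set of $\widehat{m_J}$. On some line through the origin
$\widehat{m_J}$ has only isolated zeros. Hence the Fourier transform of
$T'=T-\ell$ is supported on the origin and a locally finite family of
spheres.

Choose a Schwartz function $\chi\geq0$ with $\chi(0)=1$, such that
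$\widehat\chi$ is supported in a ball about $0$ that misses these
spheres. Then $T'*\chi$ is a polynomial that tends to zero at infinity,
so it is zero. As $\widehat\chi(0)>0$, the distribution $\widehat{T'}$
vanishes near $0$. Thus $\langle T',\chi(\epsilon\,\cdot)\rangle=0$ for
all small $\epsilon>0$.

Now $T'$ is the sum of a compactly supported distribution and a bounded
nonnegative function. Letting $\epsilon\to0$, Fatou's lemma shows that
this function is integrable. So $\widehat{T'}$ is continuous. Its
support has measure zero, and therefore $T'=0$. This contradicts
$K_J(r)\to\infty$ as $r\to0$.
\end{proof}

\subsection{Sobolev stability}\label{sect:stab}

In this section $q(r)=r$ and $w(r)=r^{1-k}$. The detector is a graph
$p_n=\gamma(p')$ in $X_-$. It is convenient to regard the data as a
radial function of a variable $y\in\rr^d$, where $|y|=1/E$ is the
tangent of the half-opening angle. For $f\in C_c^\infty(X)$ put
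\begin{equation}\label{def:A}
Af(y,p')=|y|^{k-n}\,Rf\big(|y|^{-1},p',\gamma(p')\big)
=\int z^{d-k}\int_{S^{d-1}}f(p'+|y|z\omega,x_n)\dd\omega\dd x_n.
\end{equation}
We write $|D'|$ and $|D_y|$ for the square roots of $-\Delta'$ and
$-\Delta_y$.

\begin{theorem}\label{thm:stab}
Let $k>\frac12\max(1,n-2)$. Let $\gamma\in C^2(\rr^d)$ be nonpositive
and constant outside a compact set, and let $\Omega\subset X$ be
compact. There is a constant $C$ such that, for all smooth $f$ supported
in $\Omega$,
\begin{equation}\label{stab}
\norm{|D'|^{k-n+3/2}f}_{L^2(\rr^n)}\leq
C\norm{|D_y|^{k-n/2}\,\nabla_{y,p'}Af}_{L^2(\rr^{2d})}.
\end{equation}
If $\gamma$ is constant, the reverse inequality holds as well.
\end{theorem}

\begin{remark}
The orders of the two norms differ by $\frac{n-1}2$. This is the degree
of smoothing found in \cite{WQ} under the Bolker assumption. The theorem
covers surface measure for $n=2,3$. For the photon weight $k=n-1$ it
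gives, in every dimension,
\[\norm{f}_{L^2}+\norm{|D'|^{1/2}f}_{L^2}\leq C\norm{Af}_{H^{n/2}(\rr^{2d})}.\]
The set $\Omega$ may contain mirror points, and it may meet tangent
planes of the detector.
\end{remark}

\begin{proof}
Put $\mu=k-n+\frac32$ and $\mathcal N=\norm{|D'|^\mu f}_{L^2}$. This
norm is finite because $\mu>-d/2$. Let $\delta>0$ be the minimum of
$x_n$ on $\Omega$. We may assume that the right side of \eqref{stab} is
finite.

\smallskip
\emph{Step 1: the data as the trace of a family of waves.} Let
$\hat f(\eta,x_n)$ be the Fourier transform of $f$ in $x'$. For
$c\in\rr$ and $p\in X_-$ define
\[U(c,p)=(2\pi)^{-d}\iint e^{ip'\cdot\eta+icz|\eta|}\,|\eta|^{k-d}
\hat f(\eta,x_n)\dd\eta\dd x_n,\qquad u(c,p')=U(c,p',\gamma(p')).\]
On the detector, substitute $\eta=\sigma\omega/z$ with $\sigma>0$ and
$|\omega|=1$. Doing this in $U$, and in the Fourier representation of
\eqref{def:A}, gives
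\[u(c,p')=\int_0^\infty e^{ic\sigma}a(\sigma,p')\dd\sigma,\qquad
Af(y,p')=\int_{\rr^d}e^{iy\cdot\zeta}\,|\zeta|^{1-k}a(|\zeta|,p')\dd\zeta,\]
with the same function
\[a(\sigma,p')=(2\pi)^{-d}\sigma^{k-1}\int z^{-k}\int_{S^{d-1}}
e^{i\sigma p'\cdot\omega/z}\hat f(\sigma\omega/z,x_n)\dd\omega\dd x_n.\]
By Plancherel's theorem, the squared norm on the right of \eqref{stab}
and $\norm{\nabla_{c,p'}u}^2_{L^2(\rr^n)}$ are both constant multiples
of $\iint(\sigma^2|a|^2+|\nabla_{p'}a|^2)\dd\sigma\dd p'$. Write a dot
for $\partial_c$, and $\nabla u$ for $\nabla_{p'}u$. It suffices to
prove
\begin{equation}\label{goal}
\mathcal N\leq C(\norm{\dot u}+\norm{\nabla u}).
\end{equation}
Here and below, unmarked norms are in $L^2(\mathrm dc\dd p')$.

Let $W=-i|D'|U$. Then
\begin{equation}\label{sys}
\partial_{p_n}U=cW,\qquad\partial_{p_n}W=c\,\Delta'U.
\end{equation}
The function $|\eta|^{k-d+1}$ is locally square integrable. Hence $W$,
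$\nabla'U$, $\dot U$ and all their derivatives lie in
$L^2(\mathrm dp')$, locally uniformly in $(c,p_n)$. This justifies the
divergence theorem, for fixed $c$, on the region
\[\mathcal G=\{p:\gamma(p')<p_n<0\}.\]
Put $e=\frac12(|W|^2+|\nabla'U|^2)$. By Plancherel's theorem in $p'$,
the energy $\mathcal E(c)=\int e\dd p'=\int|W|^2\dd p'$ does not depend
on $p_n$. Plancherel's theorem in $c$ then gives
\begin{equation}\label{planch}
\int\mathcal E\dd c=2\pi\mathcal N^2,\qquad
-\iint_{p_n=0}\overline{\dot U}\,W\dd p'\dd c
=2\pi\int x_n\big||D'|^\mu f\big|^2\dd x\geq2\pi\delta\mathcal N^2.
\end{equation}
If $\gamma$ is constant, the same calculation gives
$\norm{\nabla u}^2=2\pi\mathcal N^2$ and
$\norm{\dot u}\leq C\mathcal N$. This proves the last claim of the
theorem.

\smallskip
\emph{Step 2: an identity with a sign.} Differentiating \eqref{sys} in
$c$ gives $\partial_{p_n}\dot U=W+c\dot W$. Hence
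\[\partial_{p_n}\re\big(\overline{\dot U}W\big)
-c\,\dv'\re\big(\overline{\dot U}\,\nabla'U\big)
=e+\partial_c\Big[\frac c2\big(|W|^2-|\nabla'U|^2\big)\Big].\]
Define
\[B=\big(W+c\,\nabla\gamma\cdot\nabla'U\big)\big|_{p_n=\gamma(p')}.\]
Integrate the identity over $\mathcal G$ and over $|c|\leq L$. The last
term contributes $O\big(L(\mathcal E(L)+\mathcal E(-L))\big)$. This
tends to zero along a sequence $L\to\infty$, because $\mathcal E$ is
integrable. Step 3 shows independently that $\norm B<\infty$, so in the
limit
\[\re\iint_{p_n=0}\overline{\dot U}\,W\dd p'\dd c
-\re\iint\overline{\dot u}\,B\dd p'\dd c
=\int\!\!\int_{\mathcal G}e\dd p\dd c\geq0.\]
With \eqref{planch}, this yields
\begin{equation}\label{mor}
2\pi\delta\,\mathcal N^2\leq\norm{\dot u}\norm B.
\end{equation}

\smallskip
\emph{Step 3: the bound for $B$.} We claim that
\begin{equation}\label{Bbound}
\norm B\leq C(\norm{\nabla u}+\mathcal N).
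\end{equation}
First let $|c|\leq c_0$, for any fixed $c_0$. Put
$\theta=1-c^2|\nabla\gamma|^2$. On the detector we have
$\nabla u=\nabla'U+cW\nabla\gamma$, and therefore
\[B=\theta W+c\,\nabla\gamma\cdot\nabla u,\qquad
e+c\,\nabla\gamma\cdot\re(\overline W\nabla'U)
=\tfrac12\big(|\nabla u|^2+\theta|W|^2\big).\]
By \eqref{sys}, $\partial_{p_n}e=c\,\dv'\re(\overline W\nabla'U)$.
Multiply this equation by $\theta$ and integrate over $\mathcal G$:
\[\frac12\int_{p_n=\gamma}\big(\theta|\nabla u|^2+\theta^2|W|^2\big)\dd p'
=\int_{p_n=0}\theta e\dd p'
+c\int_{\mathcal G}\nabla\theta\cdot\re(\overline W\nabla'U)\dd p
\leq C\mathcal E(c).\]
This controls $\theta W$, whatever the sign of $\theta$. So
$\int|B|^2\dd p'\leq C\big(\int|\nabla u|^2\dd p'+\mathcal E(c)\big)$
for $|c|\leq c_0$.

Now let $|c|\geq c_0$, and let $\Gamma$ be a ball outside which $\gamma$
is constant. Outside $\Gamma$, the function $B$ is the restriction of
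$W$ to a horizontal hyperplane. Hence
$\int_{\rr^d\setminus\Gamma}|B|^2\dd p'\leq\mathcal E(c)$.

Choose $c_0$ so large that $|cz|\geq2r$ for all $x$ near $\Omega$ and
all $p\in X_-$ with $p'$ near $\Gamma$. For such $p$, carrying out the
radial integral in $\eta$ gives
\[U(c,p)=C_{d,k}\int f(x)\int_{S^{d-1}}
\Big(-i\big(cz+(p'-x')\cdot\omega\big)\Big)^{-k}\dd\omega\dd x.\]
The kernel is smooth. So for $p'\in\Gamma$, the value $B(c,p')$ is the
integral of $f$ against a function that is $O(|c|^{-k})$ near $\Omega$,
together with all its $x'$-derivatives. It follows that
\[|B(c,p')|\leq C|c|^{-k}\norm{(1-\Delta')^{\mu/2}f}_{L^2}
\leq C|c|^{-k}\mathcal N.\]
The last inequality is immediate if $\mu\leq0$. If $\mu>0$, it is the
Poincar\'e inequality for functions supported in $\Omega$. Since
$k>\frac12$, integration in $c$ and \eqref{planch} give \eqref{Bbound}.

\smallskip
By \eqref{mor} and \eqref{Bbound},
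$\mathcal N^2\leq C\norm{\dot u}(\norm{\nabla u}+\mathcal N)$. This
implies \eqref{goal}.
\end{proof}

\section{Examples}\label{sect:ex}

We begin with two applications. We then show that the classification
needs both $n\geq3$ and parallel axes.

\begin{example}[BST and sinusoidal curves: small detectors]
The curves
\[q_B(r)=\frac r{\sqrt{1+r^2}},\qquad
q_S(r)=(1+\epsilon)r+\sin r\quad(\epsilon>0)\]
are studied in \cite{WQ}. On a flat detector the first satisfies the
Bolker assumption and the second does not. Let $n\in\{2,3\}$, and let
$w$ be positive, even and analytic on $\rr$. Both pairs $(q,w)$ are then
analytic with $\alpha=k=1$, so Corollary \ref{cor:main}(i) applies to
both.

On a flat detector the position of the patch is irrelevant too. The
functions $Q$ and $V$ are even, so the moments
$\int E^{-1-2j}Rf(E,p',0)\dd E$ are analytic in $p'$ on all of $\rr^d$.
As in \eqref{ZN}, their common zeros are the points of $Z(f)$ in
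$\{p_n=0\}$. By \eqref{null}, every subset of $\{p_n=0\}$ of positive
measure is an injectivity set. For $n=2$, any set with an accumulation
point is enough.
\end{example}

\begin{example}[Emission imaging from one view]
In the model of Nguyen and Truong \cite{NT}, a fixed collimated camera
records photons that have scattered once inside the body. Neglecting
attenuation, and up to a known function of $E$, the data at the pixel
$p'$ are
\[Df(E,p')=\int Rf(E,p',t)\,\rho(p',t)\dd t.\]
Here $n=3$, $q(r)=r$, $w(r)=1/r$, and $\rho$ is the electron density.
The inversion in \cite{NT} is for constant density.

Let $\rho\geq0$ be any bounded measurable function with compact support.
By \eqref{key}, for $f\neq0$ and $p'\in O(f)$,
\[\int E^JDf(E,p')\dd E=(m_J*K_J)(p')\int\rho(p',t)\dd t.\]
So $Df$ cannot vanish on a set of pixels of positive measure that lies
outside the shadow of the source and has $\int\rho\dd t>0$. One view
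therefore determines the source in a nonuniform body, provided that the
body extends beyond a known convex region containing the shadow.
\end{example}

\begin{example}[The plane: hyperbolas are not injectivity sets]
\label{ex:hyp}
Let $n=2$, $q(r)=r$ and $w=1$, so that $R$ is the V-line transform. Take
$0\neq h\in C_c^\infty((1,4))$, and set
\[\Xi(\lambda,x)=\lambda^2-1-\lambda|x|^2+2x_1x_2,\qquad
\varphi(x)=\int h(\lambda)\,\Xi(\lambda,x)_+^{-1/2}\dd\lambda,\qquad
f=\partial_{x_1}\varphi.\]
For $\lambda>1$ the sets $\{\Xi>0\}$ are the interiors of confocal
ellipses, and they lie in $|x|^2<\lambda+1$ and $|x_2|<\sqrt\lambda$.
Since $\Xi(1,x)=-(x_1-x_2)^2\leq0$, any root $\lambda>1$ of
$\Xi(\cdot,x)$ is simple. Hence $\varphi$ is smooth, with compact
support in $|x_2|<2$.

Put $b=\lambda(1+t^2)-2t>0$. On the line $x_1=s+tx_2$, the function
$\Xi$ is quadratic in $x_2$, with leading coefficient $-b$ and maximum
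$(\lambda^2-1)(1-s^2/b)$. So the integral of $\Xi_+^{-1/2}$ in $x_2$
along this line is $\pi b^{-1/2}$ if $s^2<b$, and zero otherwise.
Integrating in $\lambda$ and differentiating in $s$, we find
\[F(t,s):=\int f(s+tx_2,x_2)\dd x_2
=-\frac{2\pi\operatorname{sgn}s}{1+t^2}\,h\Big(\frac{s^2+2t}{1+t^2}\Big).\]
In particular $f\neq0$. For $p_2\leq-2$ and $t=1/E>0$,
\[Rf(E,p)=t\,\big[F(t,p_1-tp_2)+F(-t,p_1+tp_2)\big].\]

Let $p_1p_2=1$. Then $h$ has the same argument
$(p_1^2+t^2p_2^2)/(1+t^2)$ in both terms. If $t^2p_2^2>p_1^2$, the two
signs are opposite and the terms cancel. Otherwise the argument is at
most $2p_1^2<1$, and both terms are zero. So $Z(f)$ contains the arc
$p_1p_2=1$, $p_2\leq-2$. After a vertical translation, we conclude that
\[\{p\in X_-:p_1(p_2-2)=1\}\]
is not an injectivity set, although it is nowhere vertical. Theorem
\ref{thm:main}(b) is therefore false for $n=2$. The arc stays in the
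shadow, as Theorem \ref{thm:main}(a) requires.
\end{example}

\begin{example}[Axes through a point: a spherical cap]
Let the axis at each vertex $p$ be the line through $p$ and the origin.
As for the monomial weights, integrate along each generator $x=p+sv$,
$|v|=1$, with the measure $s^{n-1-k}\dd s$. Let $g\neq0$ be a smooth
radial function supported in the unit ball. Let $|b|>1$, and put
\[f=(x-b)\cdot\nabla g+(n-k)g.\]
The odd part of $f$ is $-b\cdot\nabla g$, so $f\neq0$.

Suppose that $|p|>1$ and $p\cdot(p-b)=0$. The orthogonal projection of
$b$ onto the axis is then $p$. So averaging $f$ over the orthogonal maps
that fix the axis replaces $b$ by $p$, and it does not change the cone
integrals. Along each generator, the averaged function has integral
\[\int_0^\infty\partial_s\big(s^{n-k}g(p+sv)\big)\dd s=0.\]
Thus all data vanish on the part of the sphere with diameter $[0,b]$
outside the unit ball. This cap is transversal to every one of its axes.
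For parallel axes and $n\geq3$, Corollary \ref{cor:main}(ii) rules out
such a surface.
\end{example}

\section{Conclusions and further work}

For vertical cones in dimension $n\geq3$, we have classified the
hypersurfaces below the object that are injectivity sets. The only
obstruction comes from spherical means in one dimension less. In $\rr^3$
the exceptions are the subsets of Coxeter systems of vertical planes.
For general curves $q$ we proved uniqueness on entire graphs and, in the
analytic case, on arbitrary non-vertical patches outside the shadow. For
cones, we showed that the estimate for a flat detector holds on every
$C^2$ graph that is flat at infinity. So on such a detector the mirror
points, which can produce artefacts in backprojection, do not obstruct
stable recovery.

Three questions remain open. We do not know whether Theorem
\ref{thm:main}(b) holds for all analytic curves, since our proof uses
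the polynomials \eqref{Nj}. Weights that are not separable, such as
those caused by attenuation, destroy the identity \eqref{key} and need a
different argument. Finally, we have not determined whether the plane
has exceptional curves other than vertical lines and hyperbolas like
that of Example \ref{ex:hyp}.

\appendix
\section{Proof of Lemma \ref{lem:anti}}\label{app}

Suppose that $m\neq0$. The function $m*K$ is real analytic off
$\supp m$. So it vanishes outside a ball if $d\geq2$. If $d=1$, we may
assume after a reflection that it vanishes to the right of $\supp m$.

We will find a nonzero $\nu\in L^1_c(\rr)$, with
$\supp\nu\subset[-\rho,\rho]$ and $b=\max\supp\nu$, and a real analytic
function $\kappa$ on $(0,4\rho)$, with the following properties.
\begin{enumerate}[(1)]
\item The function $v(t)=\int\nu(s)\kappa(t-s)\dd s$, $b<t<3\rho$,
extends analytically across $t=b$.
\item For some $\epsilon>0$, $\kappa$ extends holomorphically to
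$\{0<|s|<3\epsilon,\ |\arg s|<\pi\}$, and there
$|\kappa(s)|\leq C|s|^{-a}$.
\item $\kappa'(s)\to-\infty$ as $s\to0^+$.
\end{enumerate}
For $d=1$, take $\nu=m$ and $\kappa=K$.

Let $d\geq2$. Convolve $m$ with a test function chosen so that the
result is nonzero at the origin, and average over the orthogonal group.
We may thus assume that $m$ is smooth, radial and supported in
$|x|\leq\rho$, and that $m*K=0$ for $|x|>\rho$. Let $K^\flat$ be $K$ cut
off to $r<4\rho$. Define $\nu$ and $\kappa$ by integrating $m$ and
$K^\flat$ over the hyperplanes $x_1=s$. The Fourier transform of $m$ is
radial and nonzero, so $\nu\neq0$. Moreover
\[\kappa(s)=|S^{d-2}|\int_0^{\sqrt{16\rho^2-s^2}}
K\big(\sqrt{s^2+y^2}\big)\,y^{d-2}\dd y.\]

The radial function $g=m*K^\flat$ vanishes for $\rho<r<3\rho$ and for
$r>5\rho$. Integrating it over the hyperplane $x_1=t$ gives
\[v(t)=|S^{d-2}|\int_{3\rho}^{5\rho}g(r)\,(r^2-t^2)^{(d-3)/2}\,r\dd r,
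\qquad\rho<t<3\rho.\]
The left side is analytic on $(b,3\rho)$, and the right side on
$(-3\rho,3\rho)$. This proves (1).

Choose $r_0<\rho$ so small that $\Theta$ is holomorphic near
$|r|\leq3r_0$, and $K'(r)\leq-cr^{-a-1}$ on $(0,3r_0]$ for some $c>0$.
The part of the integral for $\kappa$ with $y>r_0$ is analytic near
$s=0$. For $0<s<r_0/2$, the remaining part is $|S^{d-2}|$ times
\[s^{d-1}\int_0^2K\big(s\sqrt{1+\tau^2}\big)\tau^{d-2}\dd\tau
+\int_{2s}^{r_0}K\big(y\sqrt{1+s^2/y^2}\big)\,y^{d-2}\dd y.\]
Continue $K$ to the Riemann surface of the logarithm. In the second
integral, use the path on which $\log y$ is linear. For $|\arg s|<\pi$
this path has bounded length, and $2|s|\leq|y|\leq r_0$ on it. So both
terms are holomorphic in $s$ and are $O(|s|^{-a})$. This proves (2).

For small real $s$, with $r=\sqrt{s^2+y^2}$, we have
\[\kappa'(s)=|S^{d-2}|\int_0^{r_0}K'(r)\,\frac sr\,y^{d-2}\dd y+O(1)
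\leq-c'\,s^{d-2-a}+O(1),\]
where we kept only the range $0<y<s$ of the negative integrand. Since
$a>d-2$, this proves (3).

It remains to show that (1)--(3) are contradictory. By (2) and
\cite[Theorem 3.1.11]{Ho}, the jump
$\mathcal J=\kappa(\cdot+i0)-\kappa(\cdot-i0)$ is a distribution on
$(-3\epsilon,3\epsilon)$, supported in $s\leq0$. Let $\nu_0$ be the
restriction of $\nu$ to $(b-\epsilon,b]$. The contribution of
$\nu-\nu_0$ to $v$ is analytic near $b$. So by (1), $\nu_0*\kappa$
extends holomorphically to a disc about $b$. Its boundary values from
above and below agree, which means that $\nu_0*\mathcal J=0$ near $b$.

By Titchmarsh's theorem \cite[Theorem 4.3.3]{Ho}, the right endpoints of
the supports of compactly supported distributions add under convolution.
Applying this to $\nu_0$ and a cutoff of $\mathcal J$, we get
$0\notin\supp\mathcal J$. So the two boundary values of $\kappa$ agree
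near $0$, and $\kappa$ extends holomorphically across $0$
\cite[Theorem 3.1.12]{Ho}. This contradicts (3). \qed

\end{document}
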